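\documentclass{article}
\usepackage{amsmath,amssymb,mathptmx}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZN}{\mathbb{Z}_N^2}

\begin{document}

\title{Thick and thin points of two-dimensional random walk:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe [Electron.\ Commun.\ Probab., {\bf 20} (2015)] determined the exponents for the
numbers of thick and thin points of the simple random walk on the two-dimensional torus
at multiples of the cover time. We give a short proof of his theorem in which no
estimate on the walk is needed. The walk enters only through the second Ray-Knight
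theorem, and one application of Markov's inequality, stated with arbitrary weights,
removes the extra Gaussian field from that identity. The required facts on the
Gaussian free field are proved from its Fourier series.
\end{abstract}
\textit{MSC 2010}: 60J55; 60G15; 60G70\\
\textit{Keywords}: Thick points; Thin points; Ray-Knight theorem; Gaussian free field.

\section{Introduction} \label{intro}
The study of sites where a planar random walk spends an unusual amount of time began
with Erd\H{o}s and Taylor \cite{ET}. Dembo, Peres, Rosen and Zeitouni counted the
frequently visited sites \cite{DPRZ1} (see also Rosen \cite{R}), found the cover time of
the torus \cite{DPRZ2}, and counted its late points \cite{DPRZ3}. For the Gaussian free
field (GFF), Bolthausen, Deuschel and Giacomin \cite{BDG} found the leading order of the
maximum, and Daviaud \cite{Da} counted the high points. The two subjects are linked by
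the generalized second Ray-Knight theorem of Eisenbaum, Kaspi, Marcus, Rosen and Shi
\cite{EKMRS}.

Abe \cite{A} counted the thick and thin points of the walk on the torus at multiples of
the cover time. His proof runs a multiscale second moment argument on numbers of
excursions across annuli. It also relies on the theorems of \cite{DPRZ2, DPRZ3} and on a
stochastic domination due to Zhai \cite{Z}.

Two later works are closest to this note. Abe and Biskup \cite{AB} obtained much finer
results, namely scaling limits, for planar domains with wired boundary. They couple the
walk with two copies of the GFF through the Ray-Knight theorem, control the effect of the
added copy by tail estimates on the local time, and then apply the limit theorem of
Biskup and Louidor \cite{BL}. Jego \cite{J} simplified the count of thick points for a
walk stopped on leaving a box, by transferring a truncated second moment to the GFF with
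Eisenbaum's isomorphism. Neither paper treats the torus. The recent limit law of Zhou
\cite{Zh} for the cover time of the torus concerns a finer scale and is not used here.

In this note we prove the full theorem of \cite{A} from the Ray-Knight theorem and
textbook facts on Gaussian variables. We need no excursion decomposition, no hitting
estimate and no tail bound for the local time, and we quote no result on the extremes of
the walk or of the GFF.

We keep the notation of \cite{A}. Under $P_x$, the process $X$ is the simple random walk
on $\ZN = (\mathbb{Z}/N\mathbb{Z})^2$ with jump rate one, started at $x$. Put
$$L_t^N(x) := \int_0^t 1_{\{X_u = x\}}\,du, \qquad
\tau_t := \inf\{u \ge 0 : L_u^N(0) > t\}, \qquad
t_\theta := \frac{4}{\pi}\theta(\log N)^2.$$
For $\eta, \theta > 0$, the thick points (sign $+$) and the thin points (sign $-$) are
the elements of
$$\mathcal{L}_N^{\pm}(\eta,\theta) := \Bigl\{x \in \ZN :
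\pm\frac{L_{\tau_{t_\theta}}^N(x) - t_\theta}{\sqrt{2t_\theta}}
\ge 2\eta\sqrt{2/\pi}\,\log N\Bigr\}.$$
The walk always starts at $0$, and ``with high probability'' means with probability
tending to $1$ as $N \to \infty$.

\begin{thm}[Abe {\cite[Theorem 1.2]{A}}] \label{main}
(i) Let $\theta > 0$. If $0 < \eta < 1 + \frac{1}{2\sqrt{\theta}}$ and
$a := \sqrt{\theta + 2\eta\sqrt{\theta}} - \sqrt{\theta}$, then for each
$\varepsilon > 0$, with high probability,
$$N^{2-2a^2-\varepsilon} \le |\mathcal{L}_N^{+}(\eta,\theta)| \le N^{2-2a^2+\varepsilon}.$$
If $\eta > 1 + \frac{1}{2\sqrt{\theta}}$, then $\mathcal{L}_N^{+}(\eta,\theta)$ is empty
with high probability.\\
(ii) Let $\theta > 1$. If $0 < \eta < 1 - \frac{1}{2\sqrt{\theta}}$ and
$a := \sqrt{\theta} - \sqrt{\theta - 2\eta\sqrt{\theta}}$, then for each
$\varepsilon > 0$, with high probability,
$$N^{2-2a^2-\varepsilon} \le |\mathcal{L}_N^{-}(\eta,\theta)| \le N^{2-2a^2+\varepsilon}.$$
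If $\eta > 1 - \frac{1}{2\sqrt{\theta}}$, then $\mathcal{L}_N^{-}(\eta,\theta)$ is empty
with high probability.
\end{thm}
Letting $\eta$ approach the critical values, we recover the extremes of the local time.
\begin{cor}
In probability,
$\max_x L_{\tau_{t_\theta}}^N(x)/t_1 \to (\sqrt{\theta}+1)^2$ for $\theta > 0$, and
$\min_x L_{\tau_{t_\theta}}^N(x)/t_1 \to (\sqrt{\theta}-1)^2$ for $\theta > 1$.
\end{cor}

Here is an informal account of the proof. Throughout the note,
$$n := \log N, \qquad s := \sqrt{\theta}, \qquad
\ell_x := L_{\tau_{t_\theta}}^N(x)/t_1.$$
In these units
\begin{equation} \label{sets}
\mathcal{L}_N^{+}(\eta,\theta) = \{x : \ell_x \ge s^2 + 2\eta s\}, \qquad
\mathcal{L}_N^{-}(\eta,\theta) = \{x : \ell_x \le s^2 - 2\eta s\},
\end{equation}
and the Ray-Knight theorem reads $\ell_x + \xi_x^2 = (s + \zeta_x)^2$. Here $\xi$ and
$\zeta$ are rescaled copies of the GFF, and $\xi$ is independent of $\ell$. For $0<a<1$,
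the field $\zeta$ exceeds $a$ at about $N^{2-2a^2}$ points, and is below $-a$ at about as
many. So the theorem says that the term $\xi_x^2$ can be ignored.

Two of the four bounds use only $\xi_x^2 \ge 0$. The other two use the independence of
$\xi$ and $\ell$. For thin points, $\xi$ is small on most of any set that is determined
by $\ell$. For thick points, let $b > a$. Reaching the level $(s+b)^2$ with
$\ell_x \approx (s+a)^2$ costs the exponent
$$2a^2 + 2\{(s+b)^2 - (s+a)^2\} = 2b^2 + 4s(b-a) > 2b^2,$$
so only a negligible fraction of the points with $\zeta_x \ge b$ arise in this way. Both
statements will be instances of Lemma \ref{weights}.

\begin{rem}
The plan of showing that the added field is harmless is that of \cite{AB}. What we add is
that Lemma \ref{weights}, with weights depending on $\ell$, carries out this plan with no
information on the law of $\ell$. The same lemma absorbs the global fluctuation caused by
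pinning the GFF at one vertex, a difficulty pointed out in \cite{J}. Proposition
\ref{high} is the periodic version of the lower bound in \cite{Da}, and its proof
combines two known devices. One is the truncated second moment, in the form used by
Berestycki \cite{Be}. The other is the use of concentration to improve a weak second
moment bound, as in Frieze \cite{F}.
\end{rem}

Section \ref{prelim} sets up the coupling and proves Lemma \ref{weights}. Parts (i) and
(ii) of Theorem \ref{main} are proved in Sections \ref{sec-thick} and \ref{sec-thin}.

We assume $N \ge 4$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on fixed parameters
such as $a$, $b$ and $\delta$, but they are uniform in sites, frequencies and cutoffs.
For nonnegative random variables, $A \lesssim B$ (or $B \gtrsim A$) means that for each
$\varepsilon > 0$ we have $A \le N^{\varepsilon} B$ with high probability. This relation
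is transitive. A random set whose size is $\lesssim N^{-c}$, with $c > 0$, is empty with
high probability.

\section{Preliminary lemmas} \label{prelim}
We quote two theorems. Let $T_0$ be the hitting time of $0$. The GFF on $\ZN$ is the
centered Gaussian field $h$ with $\EE[h_x h_y] = E_x[L_{T_0}^N(y)]$.
\begin{thm}[Second Ray-Knight theorem \cite{EKMRS}] \label{RK}
If $h$ is independent of the walk and $t > 0$, then the fields
$(L_{\tau_t}^N(x) + \frac12 h_x^2)_{x}$ and $(\frac12(h_x + \sqrt{2t})^2)_{x}$ have the
same law.
\end{thm}
\begin{thm}[Gaussian concentration {\cite[Theorem 5.6]{BLM}}] \label{conc}
If $M$ is a function of finitely many independent standard Gaussian variables and is
$\sigma$-Lipschitz for the Euclidean norm, then
$\PP(|M - \EE M| \ge u) \le 2e^{-u^2/(2\sigma^2)}$ for $u > 0$.
\end{thm}

We build the GFF from its Fourier series. Let $\Lambda$ be the set of nonzero integer
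points of $(-N/2, N/2]^2$. For $k \in \Lambda$, put
\begin{equation} \label{wk}
\lambda_k := \sin^2\frac{\pi k_1}{N} + \sin^2\frac{\pi k_2}{N}, \qquad
w_k := \frac{\pi}{2N^2\lambda_k} = \frac{1}{2\pi|k|^2} + O(N^{-2}).
\end{equation}
The last equality holds because $\sin^2 u = u^2 + O(u^4)$ and $\sin^2 u \ge 4u^2/\pi^2$
for $|u| \le \pi/2$. Take independent standard Gaussian variables $g_k, g_k'$,
independent of the walk. For real $R \in [1, N]$, define
$$\psi_x^R := \sum_{k \in \Lambda,\ |k| \le R} \sqrt{w_k}\,
\Bigl(g_k \cos\frac{2\pi k\cdot x}{N} + g_k' \sin\frac{2\pi k\cdot x}{N}\Bigr), \qquad
v(R) := \mathrm{Var}\,\psi_x^R = \sum_{k \in \Lambda,\ |k| \le R} w_k.$$
We write $\psi := \psi^N$ for the full sum and $v := v(N)$ for its variance.

\begin{lem} \label{gff}
The field $\sqrt{2/\pi}\,(\psi_x - \psi_0)$ is the GFF on $\ZN$.
\end{lem}
{\it Proof.}
We have $\frac{2}{\pi}\EE[\psi_x\psi_y] = C(x-y)$, where
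$C(x) := N^{-2}\sum_{k \in \Lambda}\lambda_k^{-1}\cos(2\pi k\cdot x/N)$. The generator
$\Delta$ of the walk multiplies the $k$-th term by $-\lambda_k$, so
$-\Delta C = 1_{\{0\}} - N^{-2}$. The covariance of the field in the statement is
$C(x-y) - C(x) - C(y) + C(0)$. As a function $f$ of $x$, it satisfies $f(0) = 0$ and
$-\Delta f = 1_{\{y\}}$ on $\ZN \setminus \{0\}$. So does $E_x[L_{T_0}^N(y)]$, and the two
agree by the maximum principle. $\Box$

\medskip
Let $d$ be the Euclidean distance on the torus, and put
$\rho(x,y) := N/(1 + d(x,y)) \in [1, N]$. The next lemma says that the frequencies above
$\rho(x,y)$ contribute little to the correlation between $x$ and $y$.
\begin{lem} \label{cov}
(i) $v(R) = \log R + O(1)$. In particular, $v = n + O(1)$.\\
(ii) If $\rho = \rho(x,y)$, then $\EE[(\psi_x - \psi_x^{\rho})\psi_y] = O(1)$.
\end{lem}
{\it Proof.}
The errors in (\ref{wk}) add up to $O(1)$ over $\Lambda$. Part (i) therefore follows from
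$\sum_{0<|k|\le R}|k|^{-2} = 2\pi\log R + O(1)$, a sum to which the points outside
$\Lambda$ contribute $O(1)$.

For (ii), let $z \in (-N/2, N/2]^2$ represent $x - y$. We must bound
$$\sum_{k \in \Lambda,\ |k| > \rho} |k|^{-2}\cos(2\pi k\cdot z/N).$$
This sum is empty if $z = 0$. Otherwise we may assume $|z_1| \ge |z_2|$, so that
$1 + |z| \le 3|z_1|$. Fix $k_2$. By the formula for a geometric series, the sum of the
cosines over any interval of $k_1$ has absolute value at most
$1/|\sin(\pi z_1/N)| \le N/(2|z_1|) \le 2\rho$. The admissible $k_1$ form at most two
intervals, on each of which $|k|^{-2}$ is monotone and at most $\max(\rho,|k_2|)^{-2}$.
By summation by parts, they contribute $O(\rho\max(\rho,|k_2|)^{-2})$. The sum of this
bound over $k_2 \in \mathbb{Z}$ is $O(1)$. $\Box$

\medskip
Now set $\xi_x := (\psi_x - \psi_0)/(2n)$. Apply Theorem \ref{RK} with
$h = 2\sqrt{2/\pi}\,n\xi$ and $t = t_\theta$, and divide by $t_1$. This shows that
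$\ell + \xi^2$ has the law of $(s+\xi)^2$. Given $(X, \psi)$, sample a field $\zeta$ from
the conditional law of $\xi$ given $(s+\xi)^2$, evaluated at the value $\ell + \xi^2$.
Then $\zeta$ has the law of $\xi$, and almost surely
\begin{equation} \label{coupling}
\ell_x + \xi_x^2 = (s + \zeta_x)^2 \qquad \text{for all } x \in \ZN.
\end{equation}
From now on we use only (\ref{coupling}), the bound $\ell \ge 0$, and the independence of
$\ell$ and $\psi$.

\begin{lem} \label{weights}
If $(q_x)_{x \in \ZN}$ is a nonnegative random field independent of $\psi$, then
$$\sum_x q_x N^{2\xi_x^2} \lesssim \sum_x q_x.$$
\end{lem}
{\it Proof.}
The event $\Omega := \{\max_x|\psi_x| \le 3n,\ |\psi_0| \le n^{2/3}\}$ has high
probability, since its complement has probability at most
$2N^2e^{-9n^2/(2v)} + v\,n^{-4/3}$. On $\Omega$,
$$N^{2\xi_x^2} = e^{(\psi_x - \psi_0)^2/(2n)} \le e^{4n^{2/3}}\,e^{\psi_x^2/(2n)}.$$
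Since $v = n + O(1)$,
$$\EE\bigl[e^{\psi_x^2/(2n)};\ |\psi_x| \le 3n\bigr]
= \frac{1}{\sqrt{2\pi v}}\int_{-3n}^{3n} e^{u^2(v-n)/(2nv)}\,du = O(\sqrt{n}).$$
Hence $\EE[1_\Omega\sum_x q_x N^{2\xi_x^2} \mid q] \le N^{o(1)}\sum_x q_x$, and we
conclude by Markov's inequality conditionally on $q$. $\Box$

\medskip
Take $q \equiv 1$ and recall that $\zeta$ has the law of $\xi$. We obtain
\begin{equation} \label{first}
\sum_x N^{2\zeta_x^2} \lesssim N^2, \qquad \text{and hence} \qquad
|\{x : |\zeta_x| \ge a\}| \lesssim N^{2-2a^2} \quad \text{for each } a > 0.
\end{equation}

\section{Proof of Theorem \ref{main}(i)} \label{sec-thick}
With $a := \sqrt{s^2 + 2\eta s} - s > 0$, (\ref{sets}) gives
$\mathcal{L}_N^{+}(\eta,\theta) = \{x : \ell_x \ge (s+a)^2\}$. The cases
$\eta < 1 + \frac{1}{2s}$ and $\eta > 1 + \frac{1}{2s}$ correspond to $a < 1$ and $a > 1$.

\medskip\noindent
{\it Proof of the upper bound.}
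By (\ref{coupling}), $\ell_x \ge (s+a)^2$ implies $|\zeta_x| \ge a$. So (\ref{first})
gives $|\mathcal{L}_N^{+}(\eta,\theta)| \lesssim N^{2-2a^2}$. For $a > 1$ the set is
therefore empty with high probability. $\Box$

\medskip
For the lower bound we show that $\zeta$ has many high points and that few of them fail
to be thick for the walk.
\begin{prop} \label{high}
For $0 < a < 1$, we have $|\{x : \zeta_x \ge a\}| \gtrsim N^{2-2a^2}$.
\end{prop}
\begin{prop} \label{lost}
For $0 < a < b$, we have
$|\{x : \zeta_x \ge b,\ \ell_x < (s+a)^2\}| \lesssim N^{2-2b^2-4s(b-a)}$.
\end{prop}
{\it Proof of the lower bound from Propositions \ref{high} and \ref{lost}.}
Let $0 < a < b < 1$. By the two propositions, with high probability at least half of the
points with $\zeta_x \ge b$ satisfy $\ell_x \ge (s+a)^2$. Thus
$|\mathcal{L}_N^{+}(\eta,\theta)| \gtrsim N^{2-2b^2}$, and $b$ can be taken arbitrarily
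close to $a$. $\Box$

\medskip\noindent
{\it Proof of Proposition \ref{lost}.}
Call the set $B$, and put $q_x := N^{2\ell_x}1_{\{\ell_x < (s+a)^2\}}$. These weights are
independent of $\psi$. By (\ref{coupling}) and Lemma \ref{weights},
$$|B|\,N^{2(s+b)^2} \le \sum_x q_x N^{2\xi_x^2} \lesssim \sum_x q_x.$$
If $\ell_x < (s+a)^2$, then $\ell_x \le s^2 + 2sa + \zeta_x^2$. This is clear when
$|\zeta_x| \ge a$, and it follows from $\ell_x \le (s+\zeta_x)^2$ when $|\zeta_x| < a$.
So by (\ref{first}),
$$\sum_x q_x \le N^{2s^2+4sa}\sum_x N^{2\zeta_x^2} \lesssim N^{2+2s^2+4sa}.$$
Dividing by $N^{2(s+b)^2}$ gives the claim. $\Box$

\medskip
It remains to prove Proposition \ref{high}, which concerns only the law of $\xi$. Fix
$b \in (a, 1)$.
\begin{dfn}
A point $x$ is good if $\psi_x \ge 2bn$ and $\psi_x^R \le 2b\log R + \sqrt{n}$ for all
$R \in [1, N]$. The number of good points is denoted by $Z$.
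\end{dfn}
{\it Proof of Proposition \ref{high}.}
We first show that
\begin{equation} \label{moments}
\EE Z \ge N^{2-2b^2-o(1)}, \qquad \EE[Z^2] \le N^{4-4b^2+o(1)}.
\end{equation}
The process $R \mapsto \psi_x^R$ has independent centered Gaussian increments, so it has
the law of $R \mapsto W_{v(R)}$ for a standard Brownian motion $W$. The bridge
$(W_u - \frac{u}{v}W_v)_{0 \le u \le v}$ is independent of $W_v$. By scaling, it stays
below $\sqrt{n}/2$ with probability bounded away from zero. The event
$W_v \in [2bn, 2bn+1]$ has probability $N^{-2b^2+o(1)}$. When both events occur, Lemma
\ref{cov}(i) gives
$$W_{v(R)} \le \frac{v(R)}{v}(2bn+1) + \frac{\sqrt{n}}{2}
= 2b\log R + \frac{\sqrt{n}}{2} + O(1) \qquad \text{for all } R \in [1,N].$$
Hence $\PP(x \text{ is good}) \ge N^{-2b^2-o(1)}$, which is the first bound in
(\ref{moments}).

For the second, fix $x$ and $y$, possibly equal, and put
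$$\rho := \rho(x,y), \qquad U := (\psi_x - \psi_x^{\rho}) + \psi_y, \qquad
D := 2n - \log\rho.$$
By Lemma \ref{cov}, $\mathrm{Var}\,U = (v - v(\rho)) + v + O(1) = D + O(1)$. If $x$ and
$y$ are good, then $U \ge 2bD - \sqrt{n}$. Therefore
$$\PP(x \text{ and } y \text{ are good})
\le e^{-2b(2bD - \sqrt{n})}\,\EE\,e^{2bU}
= e^{-2b^2D + O(\sqrt{n})} = N^{-4b^2+o(1)}\rho^{2b^2}.$$
Since $b < 1$, we have
$\sum_{x,y}\rho(x,y)^{2b^2} \le \sum_{x,y}\rho(x,y)^2 = O(N^4\log N)$. This proves
(\ref{moments}).

Let $j := \lceil \EE Z/2 \rceil$, and let $M$ be the $j$-th largest of the values
$\psi_x$. By the Paley-Zygmund inequality and (\ref{moments}),
\begin{equation} \label{PZ}
\PP(M \ge 2bn) \ge \PP(Z \ge \EE Z/2) \ge \frac{(\EE Z)^2}{4\EE[Z^2]} \ge N^{-o(1)}.
\end{equation}
Each $\psi_x$ is a $\sqrt{v}$-Lipschitz function of the variables $g_k, g_k'$, and hence
so is $M = \max_{|A| = j}\min_{x \in A}\psi_x$. With $\delta := (b-a)/2$, Theorem
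\ref{conc} gives
\begin{equation} \label{M}
\PP(|M - \EE M| \ge \delta n) \le N^{-\delta^2/2+o(1)}.
\end{equation}
Comparing (\ref{PZ}) with (\ref{M}), we see that $\EE M \ge (2b-\delta)n$ for large $N$.
By (\ref{M}) again, $M \ge (2b-2\delta)n$ with high probability. Also
$\psi_0 \le \delta n$ with high probability. On these two events, at least
$j \ge N^{2-2b^2-o(1)}$ points satisfy $\xi_x \ge b - 3\delta/2 > a$. Since $\zeta$ has
the law of $\xi$ and $b \in (a,1)$ is arbitrary, the proposition follows. $\Box$

\section{Proof of Theorem \ref{main}(ii)} \label{sec-thin}
Let $s > 1$. If $2\eta > s$, then $\mathcal{L}_N^{-}(\eta,\theta)$ is empty by
(\ref{sets}), and there is nothing to prove. Otherwise put
$a := s - \sqrt{s^2 - 2\eta s} \in (0, s]$, so that
$$S := \mathcal{L}_N^{-}(\eta,\theta) = \{x : \ell_x \le (s-a)^2\}.$$
The cases $\eta < 1 - \frac{1}{2s}$ and $\eta > 1 - \frac{1}{2s}$ correspond to $a < 1$
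and $a > 1$.

\medskip\noindent
{\it Proof of the lower bound.}
Let $a < 1$. Since $2s - a > 1$, (\ref{first}) shows that with high probability
$|\zeta_x| < 2s - a$ for all $x$. On this event, $\zeta_x \le -a$ implies
$|s + \zeta_x| \le s - a$, and so $x \in S$ by (\ref{coupling}). As $-\zeta$ has the law
of $\zeta$, Proposition \ref{high} gives $|S| \gtrsim N^{2-2a^2}$. $\Box$

\medskip\noindent
{\it Proof of the upper bound.}
Let $0 < \delta < a$. The set $S$ is independent of $\psi$, so Lemma \ref{weights} with
$q = 1_S$ gives
$$|\{x \in S : |\xi_x| \ge \delta\}|
\le N^{-2\delta^2}\sum_{x \in S}N^{2\xi_x^2} \lesssim N^{-2\delta^2}|S|.$$
Thus, with high probability, at least half of the points of $S$ have $|\xi_x| < \delta$.
At such a point (\ref{coupling}) gives $|s + \zeta_x| \le s - a + \delta$, and hence
$|\zeta_x| \ge a - \delta$. By (\ref{first}), $|S| \lesssim N^{2-2(a-\delta)^2}$. Since
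$\delta$ is arbitrarily small, $|S| \lesssim N^{2-2a^2}$. For $a > 1$ this shows that $S$
is empty with high probability. $\Box$

\begin{thebibliography}{99}
\bibitem{A} Y. Abe. Maximum and minimum of local times for two-dimensional random walk.
{\it Electron. Commun. Probab.} {\bf 20} (2015), no. 22, 1--14. arXiv:1410.5601.
\bibitem{AB} Y. Abe and M. Biskup. Exceptional points of two-dimensional random walks at
multiples of the cover time. {\it Probab. Theory Related Fields} {\bf 183} (2022), 1--55.
\bibitem{Be} N. Berestycki. An elementary approach to Gaussian multiplicative chaos.
{\it Electron. Commun. Probab.} {\bf 22} (2017). arXiv:1506.09113.
\bibitem{BL} M. Biskup and O. Louidor. On intermediate level sets of two-dimensional
discrete Gaussian free field. {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 55}
(2019), 1948--1987.
\bibitem{BDG} E. Bolthausen, J.-D. Deuschel and G. Giacomin. Entropic repulsion and the
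maximum of the two-dimensional harmonic crystal. {\it Ann. Probab.} {\bf 29} (2001),
1670--1692.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\it Concentration Inequalities}.
Oxford University Press, 2013.
\bibitem{Da} O. Daviaud. Extremes of the discrete two-dimensional Gaussian free field.
{\it Ann. Probab.} {\bf 34} (2006), 962--986.
\bibitem{DPRZ1} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Thick points for planar
Brownian motion and the Erd\H{o}s-Taylor conjecture on random walk. {\it Acta Math.}
{\bf 186} (2001), 239--270.
\bibitem{DPRZ2} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Cover times for Brownian
motion and random walks in two dimensions. {\it Ann. of Math.} {\bf 160} (2004), 433--464.
\bibitem{DPRZ3} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni. Late points for random
walks in two dimensions. {\it Ann. Probab.} {\bf 34} (2006), 219--263.
\bibitem{EKMRS} N. Eisenbaum, H. Kaspi, M. B. Marcus, J. Rosen and Z. Shi. A Ray-Knight
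theorem for symmetric Markov processes. {\it Ann. Probab.} {\bf 28} (2000), 1781--1796.
\bibitem{ET} P. Erd\H{o}s and S. J. Taylor. Some problems concerning the structure of
random walk paths. {\it Acta Math. Acad. Sci. Hungar.} {\bf 11} (1960), 137--162.
\bibitem{F} A. M. Frieze. On the independence number of random graphs.
{\it Discrete Math.} {\bf 81} (1990), 171--175.
\bibitem{J} A. Jego. Thick points of random walk and the Gaussian free field.
{\it Electron. J. Probab.} {\bf 25} (2020). arXiv:1809.04369.
\bibitem{R} J. Rosen. A random walk proof of the Erd\H{o}s-Taylor conjecture.
{\it Period. Math. Hungar.} {\bf 50} (2005), 223--245.
\bibitem{Z} A. Zhai. Exponential concentration of cover times.
{\it Electron. J. Probab.} {\bf 23} (2018).
\bibitem{Zh} Y. Zhou. A limit law for the cover time of the two-dimensional discrete
torus. Preprint (2026), arXiv:2610.01852.
\end{thebibliography}

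\end{document}
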